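\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\UM}{{}^U\!\mathsf{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
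\DeclareMathOperator{\IC}{IC}

\begin{document}

\begin{flushleft}
\textbf{The IC sheaf of the compactified Calogero-Moser space\\ via linear algebra}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 12pt

\begin{flushleft}
\textbf{Abstract}\enspace{\small
We give a short proof of the theorem of Finkelberg, Ginzburg, Ionov and Kuznetsov on the IC sheaf of the Uhlenbeck compactification of the Calogero-Moser space. We cover the compactification by copies of one affine chart, defined by the matrix equation $[Y,Z]=Z^3+vw$, and read off the stalks from the Jordan normal form of $Z$.}
\end{flushleft}
\vskip 5pt

\section{Introduction}

\subsection{The Calogero-Moser space}
Conjugacy classes of pairs $(X,Y)$ of complex $n\times n$ matrices with $\rk([X,Y]-1)=1$ form the \textsf{Calogero-Moser space} $\sM^n$. By~\cite{W}, this affine variety is smooth, irreducible and $2n$-dimensional. We let $\sM^0$ be a point.

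\subsection{The Uhlenbeck compactification}
Fix $\tau\in\C^\times$. One may view $\sM^n$ as a moduli space of line bundles on a noncommutative plane $\BP^2_\tau$, each presented by a monad
$V_1\otimes\CO(-1)\to V_2\otimes\CO\to V_3\otimes\CO(1)$.
Finkelberg, Ginzburg, Ionov and Kuznetsov~\cite{FGIK} compactified $\sM^n$ by letting the monad degenerate. Their definition can be stated without sheaves.

Let $V_1,V_2,V_3$ be vector spaces of dimensions $n,2n+1,n$. Let $\mathsf R$ be the variety of linear maps $a_i\colon V_1\to V_2$ and $b_i\colon V_2\to V_3$, $i=1,2,3$, such that
\begin{equation}\label{relations}
b_ia_j+b_ja_i=0\quad\text{for }(i,j)\ne(3,3),\qquad b_3a_3=\tau(b_1a_2-b_2a_1).
\end{equation}
The \textsf{Uhlenbeck compactification} is the projective GIT quotient, in the sense of~\cite{K},
\[
\UM^n_\tau=\mathsf R\git_\theta\big(\GL(V_1)\times\GL(V_2)\times\GL(V_3)\big),\qquad\theta=(-1,0,1).
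\]
Multiplying $a_3$ and $b_3$ by a common scalar, we bring the last relation to the form $b_3a_3=b_1a_2$. We do so from now on and drop $\tau$ from the notation.

A point of $\UM^n$ is the direct sum of a point of $\sM^m$ and $n-m$ points of the line at infinity $\BP^1$. We will recover this description in Section~\ref{SS:strata}.

\subsection{The main Theorem}
Write $\frP(k)$ for the set of partitions of $k$, and $l(\lambda)$ for the number of parts of $\lambda$. For a curve $C$ and $\lambda\in\frP(k)$, let $S_\lambda C\subset S^kC$ consist of the divisors $\sum\lambda_iP_i$ with pairwise distinct $P_i$.

\begin{Thm}[\cite{FGIK}]\label{main}
The cohomology sheaves of $\IC(\UM^n)$ are locally constant on the strata of
\[
\UM^n=\bigsqcup_{0\le m\le n}\ \bigsqcup_{\lambda\in\frP(n-m)}\sM^m\times S_\lambda\BP^1.
\]
At any point of $\sM^m\times S_\lambda\BP^1$, the stalk is the graded vector space
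\begin{equation}\label{stalk}
\bigotimes_{i=1}^{l(\lambda)}\Big(\bigoplus_{\mu\in\frP(\lambda_i)}\C[2l(\mu)]\Big)[2m].
\end{equation}
\end{Thm}

The proof in~\cite{FGIK} compares stability of sheaves on $\BP^2_\tau$ with stability of quiver representations, and shows that the Gieseker moduli space, which is smooth by~\cite{NS}, is a small resolution. It then uses factorization, a deformation to $\tau=0$, nearby cycles and a contracting torus action to reduce \eqref{stalk} to the Betti numbers of the punctual Hilbert scheme~\cite{ES}.

We keep the idea of a small resolution, but need none of the other steps. Since $\theta$ is trivial on $\GL(V_2)$, the space $V_2$ can be eliminated. What remains is a rank condition on three square matrices, and locally it is the single equation $[Y,Z]=Z^3+vw$. Requiring the vector $v$ to be cyclic gives a resolution. We cut the resolution into pieces according to the Jordan type of the nilpotent part of $Z$, and find that each piece contributes one sheaf, in one even degree, to the direct image. This gives the stalks, their local constancy and the smallness simultaneously. Besides the properties of $\sM^n$ recalled above, we quote only basic invariant theory and the formalism of constructible sheaves.

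Several ingredients have earlier sources. The variety $B^k$ of Section~\ref{SS:split}, its decomposition by Jordan type, and the operator $z^3\partial_z$ appear in~\cite[\S3.1]{FGIK}, where they serve to estimate dimensions. Replacing a monad by three matrices with a rank condition goes back to Barth~\cite{Ba} and Hulek~\cite{Hu}; for line bundles on noncommutative planes, cf.~\cite{LB,DV}. The proof of Lemma~\ref{smooth} adapts the one for the Hilbert scheme in~\cite[Ch.~1]{N}. Lemma~\ref{kernel} uses a known trick for rank one commutators, cf.~\cite{CLR}, and splitting a solution along the spectrum of one matrix is familiar from~\cite{W}. The commutative analogues of our pieces are the Lagrangian subvarieties of~\cite{Gr} and~\cite[Ch.~9]{N}. Finally, Kuznetsov~\cite{Ku} obtained both smallness and stalks for the Laumon resolution by decomposing its fibers into cells.

\subsection{Organization of the paper}
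Section~\ref{S:kron} describes the points of $\UM^n$ and an affine chart. Section~\ref{S:res} resolves the chart and proves Theorem~\ref{main}.

\medskip\noindent
\textbf{Notation.}\enspace
Varieties are complex and carry the reduced structure. Sheaves are taken in the classical topology, and $\C$ also denotes the constant sheaf. We identify $S^k\BA^1$ with the space of monic polynomials of degree $k$.

\section{Kronecker modules and the Uhlenbeck compactification}\label{S:kron}

\subsection{From quiver representations to Kronecker modules}
A \textsf{Kronecker module} of size $n$ is a triple $T=(X,Y,Z)$ of linear maps $V_1\to V_3$ between $n$-dimensional spaces. A submodule is a pair of subspaces $K\subset V_1$, $L\subset V_3$ with $XK+YK+ZK\subset L$. A nonzero module is \textsf{stable} if $\dim L>\dim K$ for all submodules other than $0$ and $T$. The transpose of a stable module is stable. Put
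\[
\Phi(T)=\begin{pmatrix}0&Z&-Y\\-Z&0&X\\Y&-X&Z\end{pmatrix},\qquad \delta(T)=\rk\Phi(T)-2n.
\]
The function $\delta$ is additive on direct sums. Taking the Schur complement of the upper left, resp.\ lower right, $2\times2$ block, we find
\begin{equation}\label{schur}
\delta(X,Y,1)=\rk(1-[X,Y]),\qquad \delta(1,Y,Z)=\rk(Z^3-[Y,Z]).
\end{equation}

The relations \eqref{relations} say exactly that the block matrix $(b_ia_j)$ equals $\Phi(T)$ for some $T$, namely for $T=(b_2a_3,\,b_3a_1,\,b_1a_2)$. This matrix is the composition $V_1^{\oplus3}\to V_2\to V_3^{\oplus3}$. Recall the first fundamental theorem of invariant theory~\cite{P}: for vector spaces $A,B,C$, composition identifies $(\Hom(A,B)\times\Hom(B,C))\git\GL(B)$ with the variety of maps $A\to C$ of rank at most $\dim B$. Hence $\mathsf R\git\GL(V_2)=\{T\mid\delta(T)\le1\}$. As $\theta$ is trivial on $\GL(V_2)$, we get
\begin{equation}\label{model}
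\UM^n=\{T\mid\delta(T)\le1\}\git_{(-1,1)}\big(\GL(V_1)\times\GL(V_3)\big).
\end{equation}
By~\cite[\S3]{K}, the points of this quotient are the isomorphism classes of those $T$ with $\delta(T)\le1$ that are direct sums of stable modules.

\subsection{The stratification}\label{SS:strata}
A point $[x:y]\in\BP^1$ gives a stable module $(x,y,0)$ of size $1$ with $\delta=0$, which we call a \textsf{point module}. A pair $(X,Y)\in\sM^m$, $m\ge1$, gives a \textsf{Calogero-Moser module} $(X,Y,1)$, which has $\delta=1$.

\begin{Lem}\label{stable}
Let $T=(X,Y,Z)$ be a module of size $n\ge1$ with $\delta(T)\le1$.

\textup{(1)} If $Z$ is invertible, then $T$ is a Calogero-Moser module, and it is stable.

\textup{(2)} If $Z$ is not invertible and $T$ is stable, then $T$ is a point module.
\end{Lem}

\begin{proof}
(1) We may assume $Z=1$. The operator $1-[X,Y]$ has trace $n$, so its rank is exactly $1$ by \eqref{schur}. If $T$ were not stable, $X$ and $Y$ would preserve a subspace $0\ne K\subsetneq V_1$. Then $1-[X,Y]$ would have nonzero trace on both $K$ and $V_1/K$, and hence rank at least $2$.

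(2) Let $K=\Ker Z$ and $k=\dim K>0$. Suppose that $k<n$. The map $\Phi(T)$ sends the filtration on the left to the filtration on the right:
\[
K^{\oplus2}\oplus0\ \subset\ V_1^{\oplus2}\oplus0\ \subset\ V_1^{\oplus3},
\qquad
0\oplus V_3\ \subset\ (\im Z)^{\oplus2}\oplus V_3\ \subset\ V_3^{\oplus3}.
\]
So its rank is at least the sum of the ranks of the three graded maps. The first of these has image $XK+YK$, of dimension at least $k+1$ by stability. The second is an isomorphism of rank $2(n-k)$. The third is $(-Y,X)\colon V_1\to(\Coker Z)^{\oplus2}$, and has rank at least $k+1$ by stability of the transposed module. Thus $\rk\Phi(T)\ge2n+2$, a contradiction.

Therefore $Z=0$. The binary form $\det(\alpha X+\beta Y)$ has a nontrivial zero, so there is $u\ne0$ with $Xu$ and $Yu$ linearly dependent. The submodule $(\C u,\ \C Xu+\C Yu)$ violates stability unless $n=1$.
\end{proof}

By the lemma, any other stable module has $\delta\ge2$. As $\delta$ is additive, the points of $\UM^n$ are precisely the direct sums of point modules and at most one Calogero-Moser module. This gives
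\begin{equation}\label{strata}
\UM^n=\bigsqcup_{m+k=n}\sM^m\times S^k\BP^1.
\end{equation}
In terms of sheaves, the summands are the monad of a line bundle and the Koszul resolutions of points at infinity, so \eqref{strata} is the decomposition used in~\cite{FGIK}.

Direct sum defines a morphism of projective varieties $\UM^m\times S^k\BP^1\to\UM^n$. Its image is the union of the pieces of \eqref{strata} with index at most $m$, and the preimage of the $m$-th piece is $\sM^m\times S^k\BP^1$. Hence that piece is locally closed, and its parametrization by $\sM^m\times S^k\BP^1$ is a proper bijection, so a homeomorphism.

\subsection{An affine chart}\label{SS:chart}
Let $\CU\subset\UM^n$ be the open set where the semi-invariant $\det X$ is nonzero. Use $X$ to identify $V_1$ and $V_3$ with one space $V$. By \eqref{schur} and \eqref{model},
\begin{equation}\label{chart}
\CU=\{(Y,Z)\in\End(V)^2\mid\rk([Y,Z]-Z^3)\le1\}\git\GL(V).
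\end{equation}
The point of $\CU$ defined by a pair $(Y,Z)$ is its semisimplification. The decomposition \eqref{strata} restricts to
\[
\CU=\bigsqcup_{m+k=n}\CU_m,\qquad \CU_m=\sM^m_\circ\times S^k\BA^1.
\]
Here $y\in\BA^1$ stands for the pair of $1\times1$ matrices $(y,0)$, and the open set $\sM^m_\circ\subset\sM^m$ consists of the pairs $(Y,Z)$ of size $m$ as in \eqref{chart} with $Z$ invertible. For $m\ge1$, Lemma~\ref{stable}(1) shows that such a pair is irreducible and that $[Y,Z]-Z^3$ has rank exactly $1$.

\begin{Lem}\label{cover}
Every point of $\UM^n$ is carried into $\CU$ by an automorphism preserving each stratum $\sM^m\times S_\lambda\BP^1$.
\end{Lem}

\begin{proof}
In $\Phi(X,Y,Z)$, subtract $\alpha$ times the first row from the second and $\beta$ times the first row from the third, and then do the same with the columns. The result is $\Phi(X+\alpha Y+\beta Z,\,Y,\,Z)$. So the substitution $X\mapsto X+\alpha Y+\beta Z$ acts on $\UM^n$. It respects direct sums and acts by automorphisms on $\sM^m$ and $\BP^1$, hence it preserves the strata. On a given point module or Calogero-Moser module, $X+\alpha Y+\beta Z$ is invertible for generic $(\alpha,\beta)$. The same is then true for a finite direct sum of them.
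\end{proof}

\section{The resolution and its direct image}\label{S:res}

\subsection{The resolution}
Let $\CN$ be the variety of quadruples $Y,Z\in\End(V)$, $v\in V$, $w\in V^\vee$ satisfying
\begin{equation}\label{adhm}
[Y,Z]=Z^3+vw.
\end{equation}
The first fundamental theorem, applied to the scalars $\C^\times\subset\GL(V)$, shows that $\CN\git\GL(V)=\CU$.

Call a subspace \textsf{invariant} if $Y$ and $Z$ preserve it, and call $v$ \textsf{cyclic} if no proper invariant subspace contains it. In the space of all quadruples, those with $v$ cyclic form the semistable locus for one of the characters $\det^{\pm1}$. The group $\GL(V)$ acts freely on this locus, and the quotient map is a principal bundle; see~\cite{K} and~\cite[Ch.~1 and~3]{N}. Restricting to $\CN$, we get a GIT quotient and a projective morphism
\[
\CG=\{(Y,Z,v,w)\in\CN\mid v\text{ is cyclic}\}/\GL(V),\qquad\gamma\colon\CG\to\CU.
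\]

\begin{Lem}\label{smooth}
The variety $\CG$ is smooth of pure dimension $2n$.
\end{Lem}

\begin{proof}
It suffices to show that $(Y,Z,v,w)\mapsto[Y,Z]-Z^3-vw$ is a submersion wherever $v$ is cyclic; the dimension is then $(2n^2+2n)-n^2-n^2$. Let $\xi\in\End(V)$ be orthogonal to the image of the differential under the trace form. Varying $Y$, $Z$ and $w$ in turn gives
\[
[\xi,Z]=0,\qquad[\xi,Y]=3Z^2\xi,\qquad\xi v=0.
\]
So $\Ker\xi$ is invariant and contains $v$, whence $\xi=0$.
\end{proof}

\subsection{Splitting off the Calogero-Moser part}\label{SS:split}
Let
\[
B^k=\{(Y,Z,v)\mid [Y,Z]=Z^3,\ Z\text{ is nilpotent},\ v\in\C^k\text{ is cyclic}\}/\GL_k,
\]
and let $\chi\colon B^k\to S^k\BA^1$ take a triple to the characteristic polynomial of $Y$. For such a triple we have
\begin{equation}\label{powers}
[Y,Z^s]=sZ^{s+2}.
\end{equation}
So the subspaces $\im Z^s$ are invariant, and $Z$ acts by zero on their successive quotients. Hence the composition factors of $(Y,Z)$ are the pairs $(y,0)$, where $y$ runs over the eigenvalues of $Y$.

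\begin{Lem}\label{kernel}
Let $(Y,Z,v,w)\in\CN$ with $v$ cyclic. Then $\Ker Z^n$ is invariant, and $w$ vanishes on it.
\end{Lem}

\begin{proof}
We may assume $\Ker Z\ne0$. For $u\in\Ker Z$, equation \eqref{adhm} gives $-ZYu=w(u)v$. If $w(u)\ne0$, then $v\in\im Z$, and the identity $YZ=Z(Y+Z^2)+vw$ shows that the proper subspace $\im Z$ is invariant. This contradicts cyclicity. So $w(u)=0$ and $Yu\in\Ker Z$. The quadruple therefore descends to $V/\Ker Z$, and we conclude by induction on $n$.
\end{proof}

\begin{Prop}\label{split}
For $m+k=n$ there is an isomorphism $\gamma^{-1}(\CU_m)\cong\sM^m_\circ\times B^k$ under which $\gamma$ becomes $\mathrm{id}\times\chi$.
\end{Prop}

\begin{proof}
Given a point of $\CG$, write $V=N\oplus W$ with $N=\Ker Z^n$ and $W=\im Z^n$. By Lemma~\ref{kernel},
\[
Z=\begin{pmatrix}Z_1&0\\0&Z_2\end{pmatrix},\quad
Y=\begin{pmatrix}Y_1&C\\0&Y_2\end{pmatrix},\quad
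v=\begin{pmatrix}v_1\\v_2\end{pmatrix},\quad
w=\begin{pmatrix}0&w_2\end{pmatrix},
\]
with $Z_1$ nilpotent and $Z_2$ invertible. For any quadruple of this shape, \eqref{adhm} is equivalent to
\[
[Y_1,Z_1]=Z_1^3,\qquad[Y_2,Z_2]=Z_2^3+v_2w_2,\qquad CZ_2-Z_1C=v_1w_2.
\]
Since $Z_1$ and $Z_2$ have no common eigenvalue, the last equation has the unique solution
\begin{equation}\label{corner}
C=\sum_{s\ge0}Z_1^s\,v_1w_2\,Z_2^{-s-1}.
\end{equation}
If $W\ne0$, then by Section~\ref{SS:chart} the pair $(Y_2,Z_2)$ is irreducible and $v_2w_2\ne0$. Thus $v_2$ is automatically cyclic in $V/N$, and the pair determines $(v_2,w_2)$ up to the scalars in $\GL(W)$.

Let $N'\subset N$ be the invariant subspace generated by $v_1$. By \eqref{corner}, the subspace $N'\oplus W$ is invariant, and it contains $v$. Conversely, an invariant subspace containing $v$ surjects onto $V/N$, and it is preserved by the projections to $N$ and $W$, which are polynomials in $Z$. So it contains $N'\oplus W$. Hence $v$ is cyclic if and only if $v_1$ is cyclic in $N$.

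The composition factors of $(Y,Z)$ are $(Y_2,Z_2)$ and those of $(Y_1,Z_1)$. So our point lies over $\CU_m$ exactly when $\dim W=m$, and
\[
(Y,Z,v,w)\mapsto\big((Y_2,Z_2),\,(Y_1,Z_1,v_1)\big)
\]
is a bijection $\gamma^{-1}(\CU_m)\to\sM^m_\circ\times B^k$ that takes $\gamma$ to $\mathrm{id}\times\chi$. It is regular because $Z^n$ has constant rank $m$, and its inverse is regular by \eqref{corner}.
\end{proof}

\subsection{Jordan types}
Let $\mu\in\frP(k)$ have $d_r$ parts equal to $r$, and let $B_\mu\subset B^k$ be the locally closed set where $Z$ has Jordan type $\mu$. Consider the finite morphism
\[
\sigma_\mu\colon\ S^\mu\BA^1:=\prod_{r\ge1}S^{d_r}\BA^1\to S^k\BA^1,\qquad(f_r)\mapsto\prod_r f_r^{\,r}.
\]

\begin{Prop}\label{jordan}
We have $R(\chi|_{B_\mu})_!\,\C\cong(\sigma_\mu)_*\C\,[2l(\mu)-2k]$.
\end{Prop}

\begin{proof}
Put $l=l(\mu)$. We will factor $\chi|_{B_\mu}$ as $\sigma_\mu\circ p$ with $Rp_!\C\cong\C[2l-2k]$.

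Let $Z$ be multiplication by $z$ on $N=\bigoplus_{a=1}^l\C[z]/(z^{\mu_a})$, and let $E=\End_{\C[z]}(N)$. The operator $Y_0=z^3\partial_z$ satisfies $[Y_0,Z]=Z^3$. So the variety of pairs $(Y,v)\in(Y_0+E)\times N$ with $v$ cyclic is a principal $E^\times$-bundle over $B_\mu$.

The generators of the summands give a standard basis of $\bar N=N/zN$. Let $F_r\subset\bar N$ be the image of $\Ker Z^r$. It is spanned by the generators with $\mu_a\le r$, so $\dim F_r/F_{r-1}=d_r$. An element of $E$ may send the $a$-th generator to any vector of $\Ker Z^{\mu_a}$. Hence the image of $E$ in $\End(\bar N)$ is the algebra $\fp$ of all operators preserving the flag $F_\bullet$. The kernel $J$ of $E\to\fp$ is a nilpotent ideal, so $E^\times/(1+J)=\fp^\times$.

Since $Y_0N\subset zN$, a pair $(Y,v)$ induces a pair $(\bar Y,\bar v)\in\fp\times\bar N$. Let $f_r$ be the characteristic polynomial of $\bar Y$ on $F_r/F_{r-1}$, and define $p\colon B_\mu\to S^\mu\BA^1$ by $p(Y,v)=(f_r)$. The operator $Z^s$ induces an isomorphism $\bar N/F_s\cong z^sN/z^{s+1}N$, which commutes with $Y$ by \eqref{powers}. So the characteristic polynomial of $Y$ is $\prod_{s\ge0}\prod_{r>s}f_r=\prod_rf_r^{\,r}$. That is, $\chi=\sigma_\mu\circ p$ on $B_\mu$.

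By Nakayama's lemma, $v$ is cyclic if and only if $\bar v$ is cyclic for $\bar Y$. In that case $g\mapsto g(\bar Y)\bar v$ identifies $\C[y]/(\prod_rf_r)$ with $\bar N$, and the ideal generated by $\prod_{s>r}f_s$ with $F_r$. The polynomials
\begin{equation}\label{basis}
y^j\prod_{s>r}f_s,\qquad r\ge1,\quad0\le j<d_r,
\end{equation}
are monic of degrees $0,1,\dots,l-1$ and give a basis of $\bar N$ adapted to $F_\bullet$. Let $\Sigma$ be the variety of pairs $(Y,v)$ for which this is the standard basis, in a fixed order compatible with the flag. The group $\fp^\times$ acts simply transitively on adapted bases, so $q\colon\Sigma\to B_\mu$ is a principal $(1+J)$-bundle.

On the other hand, each $(f_r)\in S^\mu\BA^1$ comes from exactly one pair $(\bar Y,\bar v)$ normalized in this way, namely $(y,1)$ written in the basis \eqref{basis}. This pair depends polynomially on $(f_r)$, and its lifts $(Y,v)$ form a coset of $J\oplus zN$. Hence $\Sigma\cong S^\mu\BA^1\times J\times zN$, and $pq$ is the first projection.

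Thus $q$ and $pq$ are both bundles of affine spaces, and $\dim zN=k-l$. Therefore
\[
Rq_!\C\cong\C[-2\dim J],\qquad Rp_!Rq_!\C\cong\C[-2\dim J-2(k-l)],
\]
and $Rp_!\C\cong\C[2l-2k]$.
\end{proof}

\subsection{The IC sheaf}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cover} it suffices to work on $\CU$. Put $\CF=R\gamma_*\C[2n]$. We first show that $\CF$ has the asserted properties, and then that $\CF=\IC(\CU)$.

Let $m+k=n$. By Proposition~\ref{split} and proper base change, the restriction of $\CF$ to $\CU_m=\sM^m_\circ\times S^k\BA^1$ is the pullback of $R\chi_!\C[2n]$. Listing the nilpotent orbits by increasing dimension, we filter $B^k$ by closed subsets with successive differences $B_\mu$. So, by Proposition~\ref{jordan}, the complex $R\chi_!\C[2n]$ is an iterated extension of the complexes
\begin{equation}\label{pieces}
(\sigma_\mu)_*\C\,[2m+2l(\mu)],\qquad\mu\in\frP(k).
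\end{equation}
Each of these is a sheaf placed in an even degree, so all connecting maps between cohomology sheaves vanish.

Let $D=\sum\lambda_iP_i\in S_\lambda\BA^1$. A point $(f_r)$ of $\bigsqcup_\mu S^\mu\BA^1$ over $D$ is the same as a collection of partitions $\mu^i\in\frP(\lambda_i)$: the number of parts of $\mu^i$ equal to $r$ is the order of vanishing of $f_r$ at $P_i$. Under this correspondence $l(\mu)=\sum_il(\mu^i)$. As the $P_i$ move, these collections give finitely many disjoint local sections, which exhaust the preimage of $S_\lambda\BA^1$. So each $\sigma_\mu$ is a finite covering over $S_\lambda\BA^1$, possibly empty, and the sheaves in \eqref{pieces} are local systems there. An extension of local systems is a local system. Hence the cohomology sheaves of $\CF$ are locally constant on $\sM^m_\circ\times S_\lambda\BA^1$, and the stalk is
\[
\bigoplus_{(\mu^i)\in\prod_i\frP(\lambda_i)}\C\Big[2m+2\sum_il(\mu^i)\Big],
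\]
which is \eqref{stalk}.

By Lemma~\ref{smooth} and the properness of $\gamma$, the complex $\CF$ is Verdier self-dual. On the smooth open stratum $\CU_n$ it equals $\C[2n]$. Any other stratum $S$ has dimension $2m+l(\lambda)$ with $l(\lambda)\ge1$, and by \eqref{stalk} the stalks on $S$ lie in degrees at most
\[
-2m-2l(\lambda)<-\dim S.
\]
These three properties characterize the intermediate extension of $\C[2n]$ from $\CU_n$, see~\cite[\S2.1]{BBD}. All stalks of $\CF$ are nonzero, so $\CU_n$ is dense in $\CU$, and $\CF=\IC(\CU)$.
\end{proof}

\begin{Rem}
The chart also shows that $\UM^n$ is normal, a question left open in~\cite{FGIK}. Give the entries of $Y,Z,v,w$ degrees $3,1,2,2$. The leading terms of the equations \eqref{adhm} are then the entries of $[Y,Z]-vw$. By~\cite{GG}, these form a regular sequence, and the $\GL(V)$-invariant functions on their zero scheme form the ring $\C[S^n\BA^2]$. Since taking invariants is exact, $\C[\CU]$ has a nonnegative filtration with associated graded ring $\C[S^n\BA^2]$. This is a noetherian normal domain, so $\C[\CU]$ is normal by~\cite[Ch.~V, \S1, no.~4]{Bo}. Now apply Lemma~\ref{cover}.
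\end{Rem}

\end{document}
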